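# Spatial random fields with a prescribed marginal distribution and a smooth correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

In geostatistics the marginal distribution and the correlation function are usually fitted separately, but a random field having both need not exist. Matheron's consistency problem asks when it does. We solve this problem for convolution families on the half-line and normal scale mixture correlations, a class that includes every Matérn model. All members of such a family are compatible with all of these correlations in $\mathbb R^d$ if and only if the family is self-decomposable of order $d/2$. The fields can then be taken to be mixing. In particular, gamma fields exist in the plane for every shape and smoothness, but not in three dimensions. We also prove that lognormal distributions are self-decomposable of order two. This gives fields with exactly lognormal marginals and any Matérn or Gaussian correlation in up to four dimensions.

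## 1 Introduction

A model for skewed spatial data commonly specifies a stationary random field through
$$
X(s)\sim\mu,\qquad \operatorname{corr}\{X(s),X(s+h)\}=C(h),\qquad s,h\in\mathbb R^d, \tag{1}
$$
where $\mu$ is fitted to the histogram and $C$ to the correlogram. We call $(\mu,C)$ *realizable* if some strictly stationary field satisfies (1). For normal $\mu$, positive definiteness of $C$ is sufficient. For other marginals it need not be. Deciding which pairs are realizable is the consistency problem raised by Matheron (1989); see also Armstrong (1992) and Chilès and Delfiner (2012).

The lognormal case shows the difficulty. If $X$ is the exponential of a Gaussian field, that field must have covariance $\log\{1+vC(h)\}$, where $v$ is the squared coefficient of variation. For the Gaussian correlation $C(h)=\exp(-\|h\|^2/2)$, this function is never positive definite. Indeed, along a line it continues analytically over the whole imaginary axis without being entire, which is impossible for a characteristic function (Lukacs, 1970, Theorem 7.1.1). By closedness under pointwise limits, the construction also fails for sufficiently smooth Matérn correlations. This leaves open whether some other field has lognormal marginals and these correlations.

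Existing constructions restrict either $\mu$ or $C$. Rescaled Gaussian fields allow every correlation, but they are symmetric and not ergodic (Ma, 2009). Sums of squared Gaussian fields give gamma marginals with half-integer shapes only (Bevilacqua et al., 2020). Mosaics and trawl processes allow very general marginals, but their correlations are not differentiable at the origin (Lantuéjoul, 2002; Barndorff-Nielsen et al., 2014). Smooth moving averages of Lévy noise attain Matérn and Gaussian correlations, but the noise is specified in place of the marginal (Åberg and Podgórski, 2011; Jónsdóttir et al., 2013; Bolin, 2014). For time series, Barndorff-Nielsen (2001) combined any self-decomposable marginal with a completely monotone correlation, which is again nondifferentiable at the origin.

We show that realizability with smooth correlations is governed by the order of self-decomposability of $\mu$, and that the order needed is half the dimension. Sufficiency follows from a short calculation that adapts the superposition idea of Barndorff-Nielsen (2001). Our main contributions are a converse that applies to all stationary fields, however constructed, and the exact order of the lognormal distribution. All proofs are given in Appendix A.

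## 2 Random fields with prescribed marginals

### 2.1 Review of self-decomposable distributions

Throughout, marginal distributions are nondegenerate and have finite variance. An infinitely divisible $\mu$ then has log characteristic function
$$
\kappa(z)=imz-\tfrac12v_0z^2+\int(e^{iza}-1-iza)\,\Pi(da),\qquad \int a^2\,\Pi(da)<\infty,
$$
where $\Pi$ is its Lévy measure. Its *convolution family* consists of the distributions $\mu^{*t}$, $t>0$, with log characteristic functions $t\kappa$. Gamma distributions with a common scale are the standard example.

The distribution of $X$ is self-decomposable if, for each $c\in(0,1)$, it is the distribution of $cX$ plus an independent variable. The gamma, lognormal, inverse Gaussian, Pareto, logistic and Student distributions have this property (Bondesson, 1992; Sato, 1999). We use the following refinement, introduced for integer orders by Urbanik (1973) and extended to fractional orders by Thu (1982); see also Sato (2010).

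**Definition 1** (Order of self-decomposability). Let $\gamma>0$. The distribution $\mu$ is *self-decomposable of order $\gamma$* if
$$
\kappa(z)=(I_\gamma\kappa_0)(z)=\frac1{\Gamma(\gamma)}\int_0^\infty u^{\gamma-1}\kappa_0(ze^{-u})\,du, \tag{2}
$$
where $\kappa_0$ is the log characteristic function of an infinitely divisible distribution with finite variance.

Order one is ordinary self-decomposability (Wolfe, 1982; Jurek and Vervaat, 1983). Since $I_\gamma I_{\gamma'}=I_{\gamma+\gamma'}$, order $\gamma$ implies every smaller order. All members of a convolution family have the same orders.

The mean and the Gaussian part of $\kappa$ can always be matched in (2). Hence $\mu$ has order $\gamma$ exactly when $\Pi$ is the image of $\Pi_0(da)\,u^{\gamma-1}du/\Gamma(\gamma)$ under $(a,u)\mapsto ae^{-u}$, for some measure $\Pi_0$. On the positive half-line this says that $\Pi(dx)=k(x)\,dx/x$ with
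$$
k(x)=\frac1{\Gamma(\gamma)}\int_{(x,\infty)}\{\log(a/x)\}^{\gamma-1}\,\Pi_0(da). \tag{3}
$$

### 2.2 Normal scale mixture correlations

Let $\mathcal C_d$ be the class of correlations
$$
C(h)=E\exp(-h^{\mathrm T}\Sigma h/2),\qquad h\in\mathbb R^d, \tag{4}
$$
where $\Sigma$ is a random positive definite matrix. By Schoenberg (1938), this class contains every continuous isotropic correlation that is valid in all dimensions and vanishes at infinity. It is also closed under geometric anisotropy and under forming separable space–time products.

Write $G_a$ for a gamma variable with shape $a$ and unit scale. The Matérn correlation with smoothness $\nu$ is
$$
M_\nu(h)=E\exp\{-\|h\|^2/(4G_\nu)\}. \tag{5}
$$
Its rescaling $M_\nu\{(2\nu)^{1/2}h\}$ converges to $M_\infty(h)=\exp(-\|h\|^2/2)$ as $\nu\to\infty$. Range parameters do not affect realizability and are omitted.

**Theorem 1.** *If $\mu$ is self-decomposable of order $d/2$, then $(\mu,C)$ is realizable for every $C\in\mathcal C_d$. The field can be chosen to be infinitely divisible and mixing.*

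Mixing is meant in the ergodic-theoretic sense, so spatial averages over a single realization recover $\mu$ and $C$. The field is a sum of Gaussian-shaped bumps with random locations, heights and scales. The value $d/2$ arises because such a bump exceeds the level $e^{-u}$ on a set of volume proportional to $u^{d/2}$. In the plane, Theorem 1 therefore covers every self-decomposable marginal.

### 2.3 Lognormal fields

Thorin (1977) showed that lognormal distributions are self-decomposable, which settles the planar case. Three-dimensional and space–time models need a higher order.

**Theorem 2.** *Every lognormal distribution is self-decomposable of order two, and of no larger order. Consequently, for $d\le4$, every lognormal distribution and every $C\in\mathcal C_d$ are the marginal and the correlation of a stationary mixing field on $\mathbb R^d$.*

Thus the failure described in Section 1 is a limitation of exponentiated Gaussian fields, and the pair $(\mu,C)$ itself is consistent. The Lévy measure of the lognormal distribution has no known closed form, so we do not verify (3) directly. Instead, we treat the variance of $\log X$ as time and apply a maximum principle in a complex strip.

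### 2.4 Matérn correlations with moderate smoothness

For Matérn smoothness up to $3/2$, compactly supported bumps remove the restriction on the dimension.

**Proposition 1.** *Let $\mu$ be infinitely divisible, with a Lévy density that is a completely monotone function of $|a|$ on each half-line. Then $(\mu,M_\nu)$ is realizable by a mixing field for every $d$ and every $0<\nu\le3/2$.*

The hypothesis holds for all generalized gamma convolutions, including the gamma, lognormal and inverse Gaussian distributions (Bondesson, 1992). The proof extends the representation of $M_{1/2}$ through indicator functions of balls (Gneiting, 1999).

## 3 The role of the dimension

### 3.1 A necessary condition for highly skewed marginals

The exponent in Theorem 1 might appear to come from the particular construction. The next result shows that, for highly skewed nonnegative fields, it is forced by the correlation. Define the *square-biased distribution* of a variable $X\ge0$ as $a^2\operatorname{pr}(X\in da)/E(X^2)$.

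**Theorem 3.** *Let $X_1,X_2,\ldots$ be nonnegative stationary fields on $\mathbb R^d$ with finite nonzero second moments. Suppose that*

*(i) $E\{X_n(0)X_n(h)\}/E\{X_n(0)^2\}\to\exp(-\|h\|^2/2)$ for every $h$;*

*(ii) the square-biased distributions of $X_n(0)$ converge weakly to a probability distribution $\beta$ on $(0,\infty)$.*

*Then $\beta$ is the distribution of $A\exp(-\chi_d^2/4)$, where $A>0$ is independent of the chi-squared variable $\chi_d^2$.*

Condition (i) holds when the coefficients of variation diverge and the correlations converge to $M_\infty$. The fields are not assumed to be infinitely divisible, isotropic or ergodic. The proof shows that, seen from a point where it is large, the field is asymptotically a single Gaussian-shaped bump.

### 3.2 Characterization for convolution families

Theorems 1 and 3 together give an exact criterion.

**Theorem 4.** *Let $\mu$ be an infinitely divisible distribution on $[0,\infty)$, and let $d\ge1$. The following are equivalent.*

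*(a) $\mu$ is self-decomposable of order $d/2$.*

*(b) For all $t>0$ and all $C\in\mathcal C_d$, the pair $(\mu^{*t},C)$ is realizable by a mixing field.*

*(c) $(\mu,M_\infty)$ is realizable on $\mathbb R^d$ by an infinitely divisible field.*

*(d) There are realizable pairs $(\mu^{*t_n},C_n)$ on $\mathbb R^d$ with $t_n\to0$ and $C_n\to M_\infty$ pointwise.*

*If these conditions fail, there are $t_0>0$ and $\nu_0<\infty$ such that $(\mu^{*t},M_\nu)$ is not realizable on $\mathbb R^d$ for any $t\le t_0$ and any $\nu_0\le\nu\le\infty$.*

The criterion can be checked from the Lévy measure through (3). We record the outcome for two common families.

**Proposition 2.** *The gamma family satisfies the conditions of Theorem 4 if and only if $d\le2$. The inverse Gaussian family satisfies them for $d\le4$ and violates them for $d\ge6$.*

In particular, no stationary field on $\mathbb R^3$ has a gamma marginal with sufficiently small shape and a sufficiently smooth Matérn correlation. Every such pair is realizable on $\mathbb R^2$. By Theorem 2, a lognormal marginal with the same mean and variance is realizable on $\mathbb R^3$ with the same correlation. Consistency therefore depends on more than the support and the first two moments.

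## 4 Discussion

Theorem 4 is a complete answer for convolution families, and for single distributions within the class of infinitely divisible fields. It does not characterize the realizability of a single distribution by arbitrary fields. For example, gamma distributions with half-integer shapes are realizable with $M_\infty$ in every dimension, by summing squared Gaussian fields. We have not determined the full set of admissible gamma shapes on $\mathbb R^3$, and the constants $t_0$ and $\nu_0$ are not explicit. The lognormal case with $d\ge5$ and $\nu>3/2$ also remains undecided, because convolution powers of a lognormal distribution are not lognormal.

Nonnegativity cannot be dropped from Theorem 4. A Gaussian field multiplied by an independent $G_t^{1/2}$ realizes the symmetric variance-gamma family with any correlation in any dimension. That family has no order larger than one, by the same argument as for the gamma family.

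# Appendix

## A Proofs

Both constructions use the following standard form of a mixed moving average.

**Lemma A.1.** *Let $g:\mathbb R^d\to[0,1]$ satisfy $0<\int g<\infty$, and put*
$$
c_g(h)=\int g(y)g(y+h)\,dy\Big/\int g(y)^2\,dy.
$$
*Let $B$ be a random invertible $d\times d$ matrix, and let $\kappa_0$ be as in Definition 1. There is a stationary, infinitely divisible, mixing field with marginal log characteristic function $\int\kappa_0\{zg(y)\}\,dy$ and correlation $E\,c_g(Bh)$.*

*Proof.* Let $H$ be the distribution of $B$, and put $\ell(dy,dB)=|\det B|\,dy\,H(dB)$. Take an independently scattered random measure $L$ with $\log Ee^{izL(D)}=\kappa_0(z)\ell(D)$ (Rajput and Rosiński, 1989). Define
$$
X(s)=\int g\{B(s-y)\}\,L(dy,dB).
$$
The integrand belongs to $L^1(\ell)\cap L^2(\ell)$, so the integral exists in mean square. The field is infinitely divisible, and it is stationary because $\ell$ is invariant under translations in $y$.

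Since $|\kappa_0(z)|\le K(|z|+z^2)$ for a constant $K$, approximation by simple functions gives
$$
\log Ee^{izX(0)}=\int\kappa_0\{zg(-By)\}\,\ell(dy,dB)=\int\kappa_0\{zg(y)\}\,dy.
$$
The same change of variables shows that the covariance at lag $h$ is proportional to $E\int g(y)g(y+Bh)\,dy$.

Let $X_R(s)$ be the integral restricted to $\|s-y\|\le R$. The values of $X_R$ on sets more than $2R$ apart are independent. By dominated convergence, $X_R(s)\to X(s)$ in mean square, uniformly in $s$. Hence the covariance between bounded Lipschitz functions of two finite sets of values of $X$ tends to zero as one set is translated to infinity. This proves mixing. ∎

**Proof of Theorem 1.** Let $\kappa=I_{d/2}\kappa_0$ and $g(y)=\exp(-\|y\|^2)$. Then $c_g=M_\infty$, and polar coordinates give
$$
\pi^{-d/2}\int_{\mathbb R^d}\kappa_0(ze^{-\|y\|^2})\,dy=\frac1{\Gamma(d/2)}\int_0^\infty u^{d/2-1}\kappa_0(ze^{-u})\,du=\kappa(z).
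$$
Apply Lemma A.1 with $\pi^{-d/2}\kappa_0$ in place of $\kappa_0$ and with $B=\Sigma^{1/2}$, where $\Sigma$ is as in (4). ∎

**Proof of Theorem 2.** The order is unchanged by rescaling, so consider $e^{\sigma N}$ with $N$ standard normal.

A generalized gamma convolution is a distribution on $[0,\infty)$ whose Laplace exponent, the negative logarithm of its Laplace transform, has the form
$$
\delta s+\int_0^\infty\log(1+s/t)\,U(dt),\qquad \delta\ge0,\quad U\ge0. \tag{A.1}
$$
We use three published facts.

1. Lognormal distributions are generalized gamma convolutions (Thorin, 1977).
2. A product of independent generalized gamma convolutions is a generalized gamma convolution (Bondesson, 2015).
3. Suppose that $b\ge0$ on $(0,\infty)$, that $b(0+)=0$, and that $b$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with $\operatorname{Im}b\ge0$ in the upper half-plane. Then $b$ is a Bernstein function (Schilling et al., 2012, Theorem 6.2).

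*Step 1: an approximation with bounded derivatives.* For $c>0$, let $V_c$ have exponent (A.1) with $\delta=0$ and $U(dt)=c\,1(t>c)\,dt/t$. Applying $s\,d/ds$ to this exponent gives $c\log(1+s/c)$. Hence $EV_c=1$, and $V_c\to1$ in distribution as $c\to\infty$.

Take $V_c$ independent of $N$. For real $w$ and $0\le\tau\le\sigma^2$, put
$$
\psi(w,\tau)=E\exp(-e^{w+\tau^{1/2}N}V_c),\qquad r=-\partial_w\log\psi,\qquad p=\partial_wr.
$$
By facts 1 and 2, there are $\delta_\tau$ and $U_\tau$ such that
$$
r=\delta_\tau e^w+\int\frac{e^w}{t+e^w}\,U_\tau(dt),\qquad
p=\delta_\tau e^w+\int\frac{U_\tau(dt)}{4\cosh^2\{(w-\log t)/2\}}.
$$
These expressions are holomorphic in $w=x+iy$ for $|y|<\pi$. They show that $\operatorname{Im}r\ge0$ for $0\le y<\pi$. Since $|\cosh\{(x+iy)/2\}|^2\ge\cosh^2(x/2)\cos^2(y/2)$, they also give
$$
|p(x+iy,\tau)|\le p(x,\tau)/\cos^2(y/2).
$$

At $\tau=0$ we have $p=ce^w/(c+e^w)$, which is at most $c$ on the real line. Thus $\psi(x+a,0)e^{cx^2/2}$ is log-convex in $x$ for every real $a$. Mixtures of log-convex functions are log-convex, so $p(x,\tau)\le c$ for all $\tau$. Moreover, $0\le r(0,\tau)\le E(e^{\tau^{1/2}N}V_c)=e^{\tau/2}$, because a Laplace exponent is concave.

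It follows that for each $y_0<\pi$ there is a constant $K$ with
$$
|p|\le K,\qquad |r|\le K(1+|x|),\qquad |y|\le y_0,\quad 0\le\tau\le\sigma^2. \tag{A.2}
$$

*Step 2: an evolution equation.* For real $w$, the function $\psi$ solves $\psi_\tau=\psi_{ww}/2$. Differentiating its logarithm twice gives
$$
p_\tau=\tfrac12p_{ww}-rp_w-p^2. \tag{A.3}
$$
By (A.2) and Vitali's theorem, $r$, $p$ and their $w$-derivatives are continuous in $\tau$, locally uniformly on the strip $|y|<\pi$. Both sides of the time-integrated form of (A.3) are therefore holomorphic in $w$. They agree on the real line, so (A.3) holds throughout the strip.

Put $u=\operatorname{Im}p$. The Cauchy–Riemann equations turn (A.3) into
$$
u_\tau=\tfrac12u_{xx}-(\operatorname{Re}r)u_x-(\operatorname{Im}r)u_y-2(\operatorname{Re}p)u.
$$
We have $u=0$ when $y=0$, and $u\ge0$ when $\tau=0$ and $0\le y<\pi$.

*Step 3: the maximum principle.* Fix $y_0<\pi$, and define
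$$
\mathcal P=\partial_\tau-\tfrac12\partial_x^2+(\operatorname{Re}r)\partial_x+(\operatorname{Im}r)\partial_y+\eta+2\operatorname{Re}p.
$$
Then $\mathcal P(e^{-\eta\tau}u)=0$. By (A.2), we can choose $\eta$ so large that $\eta+2\operatorname{Re}p>0$ and $\mathcal P(1+x^2)>0$ on $\mathbb R\times[0,y_0]\times[0,\sigma^2]$.

For $\epsilon>0$, let $\tilde u=e^{-\eta\tau}u+\epsilon(1+x^2)$, so that $\mathcal P\tilde u>0$. Since $u$ is bounded, $\tilde u$ attains its minimum on this set. Suppose that the minimum is negative. At a minimizer we then have $\tau>0$ and $y>0$, and therefore
$$
\tilde u_\tau\le0,\qquad \tilde u_x=0,\qquad \tilde u_{xx}\ge0,\qquad \tilde u_y\le0.
$$
Because $\operatorname{Im}r\ge0$, these inequalities give $\mathcal P\tilde u<0$, a contradiction. Letting $\epsilon\to0$ and $y_0\to\pi$ proves that $u\ge0$ for $0\le y<\pi$. By fact 3, $b_c(s)=p(\log s,\sigma^2)$ is a Bernstein function.

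*Step 4: order two.* Let $\Psi$ be the Laplace exponent of $e^{\sigma N}$. As $c\to\infty$, the Laplace transform of $e^{\sigma N}V_c$ and its derivatives converge at each $s>0$. Hence
$$
b_c(s)\longrightarrow b(s)=s\Psi'(s)+s^2\Psi''(s).
$$
A pointwise limit of Bernstein functions is a Bernstein function. All lognormal moments are finite, so $b(0+)=0$ and $b''(0+)$ is finite. Thus $b$ is the Laplace exponent of an infinitely divisible distribution $\mu_0$ with finite variance.

The function $w\mapsto\Psi(e^w)$ has second derivative $b(e^w)$. The function and its first derivative decay exponentially as $w\to-\infty$. Taylor's formula therefore gives
$$
\Psi(s)=\int_0^\infty t\,b(se^{-t})\,dt.
$$
This identity extends to $\operatorname{Re}s\ge0$ by analyticity and continuity. Taking $s=-iz$ yields $\kappa=I_2\kappa_0$, where $\kappa_0$ corresponds to $\mu_0$. The assertion about random fields now follows from Theorem 1.

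*Step 5: no larger order.* The function
$$
\exp\{-\Psi(e^w)+w^2/(2\sigma^2)\}=(2\pi\sigma^2)^{-1/2}\int\exp\{-e^t-t^2/(2\sigma^2)+wt/\sigma^2\}\,dt
$$
is log-convex in $w$. Hence $b\le\sigma^{-2}$, and $\mu_0$ has a finite Lévy measure. This measure is nonzero because $b$ is bounded and not identically zero.

Suppose that $\kappa=I_\gamma\kappa_1$ with $\gamma>2$. The map $I_2$ is injective, since $(z\,d/dz)^2$ inverts it. Therefore $\kappa_0=I_{\gamma-2}\kappa_1$. The Lévy measure of $\mu_0$ is then an image of $\Pi_1(da)\,t^{\gamma-3}dt/\Gamma(\gamma-2)$, whose total mass is zero or infinite. This is a contradiction. ∎

**Proof of Proposition 1.** We apply Lemma A.1 with $g(y)=(1-\|y\|^2)_+$.

First consider the marginal. By Bernstein's theorem, $\Pi$ is a mixture of the distributions of $aG_1$, $a\ne0$, with a mixing measure $J(da)$ satisfying $\int a^2J(da)<\infty$. If $Y$ is uniform on the unit ball, then $g(Y)$ has the $\mathrm{Beta}(1,d/2)$ distribution. Hence $G_1$ is distributed as $g(Y)G_{1+d/2}$, with independent factors.

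Let $\Pi_0$ be the $J$-mixture of the distributions of $aG_{1+d/2}$, divided by the volume of the unit ball. It has a finite second moment, and $\Pi$ is the image of $\Pi_0(da)\,1(\|y\|<1)\,dy$ under $(a,y)\mapsto ag(y)$. Give $\kappa_0$ the Lévy measure $\Pi_0$, the mean $m/\int g$ and the Gaussian variance $v_0/\int g^2$. Then $\kappa(z)=\int\kappa_0\{zg(y)\}\,dy$.

Now consider the correlation. Put $\lambda=1+d/2$, and let $\xi,\xi'$ be independent with density proportional to $g$. The characteristic function of $\xi$ is $\Gamma(\lambda+1)(2/\|\omega\|)^\lambda J_\lambda(\|\omega\|)$. By the product formula for Bessel functions (Watson, 1944, §5.4), the characteristic function of $\xi-\xi'$ is
$$
\sum_{j=0}^\infty\frac{(\lambda+1/2)_j}{(\lambda+1)_j(2\lambda+1)_j}\,\frac{(-\|\omega\|^2)^j}{j!},
$$
where $(a)_j$ denotes the rising factorial.

Let $R^2=G_{\lambda+1}G_{2\lambda+1}$, with all variables independent. Then $ER^{2j}=(\lambda+1)_j(2\lambda+1)_j$. For $\|\omega\|<1$, termwise integration is justified by absolute convergence. It shows that $R(\xi-\xi')$ has characteristic function $(1+\|\omega\|^2)^{-\lambda-1/2}$ there. This function is analytic at the origin, so it determines the distribution.

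Since $\lambda+1/2=3/2+d/2$, the corresponding density is proportional to $M_{3/2}$. The density of $\xi-\xi'$ is proportional to $c_g$, and $ER^{-d}<\infty$. Therefore
$$
M_{3/2}(h)=E\{R^{-d}c_g(h/R)\}/E(R^{-d}).
$$
For $\nu<3/2$, equation (5) gives $M_\nu(h)=EM_{3/2}(W^{-1/2}h)$ with $W\sim\mathrm{Beta}(\nu,3/2-\nu)$. In each case $M_\nu$ is a scale mixture of $c_g$, as Lemma A.1 requires. ∎

**Proof of Theorem 3.** We use two classical results.

- *Hardy's theorem.* If $|q(x)|\le Ke^{-\|x\|^2/2}$ and $|\hat q(\omega)|\le Ke^{-\|\omega\|^2/2}$, where $\hat q(\omega)=\int e^{i\omega^{\mathrm T}x}q(x)\,dx$, then $q$ is a multiple of $e^{-\|x\|^2/2}$ (Hardy, 1933; Sitaram et al., 1995).
- *Cramér's theorem.* If a sum of two independent random vectors is normal, then both vectors are normal (Cramér, 1936).

Step 3 below is the usual moving average decomposition of a dissipative system; compare Rosiński (1995). The use of Hardy's theorem to establish extremality of the Gaussian, in Step 4, appears in Jaming et al. (2009).

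*Step 1: a limiting measure.* Let $\mathcal F=[0,\infty]^{\mathbb Q^d}\setminus\{0\}$, which is locally compact and second countable. Let $\Lambda_n$ be the distribution of $X_n$ on $\mathbb Q^d$, restricted to $\mathcal F$ and divided by $EX_n(0)^2$.

Each compact subset of $\mathcal F$ is covered by finitely many sets $\{f:f(x)>\eta\}$, and such a set has $\Lambda_n$-measure at most $\eta^{-2}$. Along a subsequence, $\Lambda_n$ therefore converges vaguely to a Radon measure $\Lambda$. This measure is invariant under rational translations.

Let $\chi$ be continuous with compact support in $(0,\infty]$, and set $\chi(0)=0$. Then $f\mapsto\chi\{f(x)\}$ is continuous with compact support in $\mathcal F$. Condition (ii) gives
$$
\int\chi\{f(x)\}\,\Lambda(df)=\int\chi(a)a^{-2}\,\beta(da). \tag{A.4}
$$
In particular, $f(x)<\infty$ almost everywhere.

Now take $\chi$ with compact support in $(0,\infty)$ and $0\le\chi(a)\le a$. The squared $L^2(\Lambda_n)$ norm of $f(x)-\chi\{f(x)\}$ converges to $\int\{1-\chi(a)/a\}^2\beta(da)$. This limit equals the corresponding squared $L^2(\Lambda)$ norm, and it can be made arbitrarily small by the choice of $\chi$. Vague convergence applies to $\chi\{f(x)\}\chi\{f(y)\}$. The Cauchy–Schwarz inequality and condition (i) then yield
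$$
\int f(x)f(y)\,\Lambda(df)=e^{-\|x-y\|^2/2},\qquad x,y\in\mathbb Q^d. \tag{A.5}
$$

*Step 2: continuous paths.* For a multi-index $\alpha$, put $e_\alpha(x)=e^{-\|x\|^2/2}x^\alpha/(\alpha!)^{1/2}$. The right side of (A.5) equals $\sum_\alpha e_\alpha(x)e_\alpha(y)$.

The vectors $\{e_\alpha(x)\}_\alpha$, $x\in\mathbb Q^d$, span a dense subspace of $\ell^2$, because a power series that vanishes on $\mathbb Q^d$ is zero. Sending these vectors to the coordinates $f(x)$ thus defines an isometry from $\ell^2$ into $L^2(\Lambda)$. So there are orthonormal $\zeta_\alpha\in L^2(\Lambda)$ with
$$
f(x)=\sum_\alpha\zeta_\alpha(f)e_\alpha(x).
$$
For every $R$, Minkowski's inequality shows that $\sum_\alpha|\zeta_\alpha|R^{|\alpha|}/(\alpha!)^{1/2}$ belongs to $L^2(\Lambda)$. The series for $f$ therefore converges locally uniformly for almost every $f$. We may regard $\Lambda$ as a $\sigma$-finite measure on the nonzero, nonnegative continuous functions on $\mathbb R^d$. Equation (A.5) then holds for all real $x,y$.

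Write $T_hf=f(\cdot+h)$. Let $\Phi$ be a bounded Lipschitz function of $f(x_1),\ldots,f(x_l)$ that vanishes when $f(x_1)\le\eta$, for some $\eta>0$. By (A.5) and the Cauchy–Schwarz inequality, $h\mapsto\int\Phi(T_hf)\,\Lambda(df)$ is continuous. It is constant on $\mathbb Q^d$, and hence constant. Such functions $\Phi$ determine the measure, so $\Lambda$ is invariant under all translations.

*Step 3: decomposition into translates.* Integrating (A.5) in $y$ gives
$$
\int f(x)\|f\|_1\,\Lambda(df)=(2\pi)^{d/2}.
$$
Every $f$ under consideration is positive at some rational point. Hence $0<\|f\|_1<\infty$ almost everywhere.

For measurable $\Phi\ge0$, insert the factor $1=\int f(x)\,dx/\|f\|_1$ into $\int\Phi\,d\Lambda$. Tonelli's theorem and translation invariance give
$$
\int\Phi(f)\,\Lambda(df)=\int\frac{f(0)}{\|f\|_1}\int_{\mathbb R^d}\Phi(T_xf)\,dx\,\Lambda(df). \tag{A.6}
$$

*Step 4: identification of the paths.* Let $q_f$ be the density of $\xi-\xi'$, where $\xi,\xi'$ are independent with density $f/\|f\|_1$. Both $q_f$ and $\hat q_f$ are nonnegative. By Step 3,
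$$
Q(df)=(2\pi)^{-d/2}f(0)\|f\|_1\,\Lambda(df)
$$
is a probability measure. Taking $\Phi(f)=f(0)f(h)$ in (A.6) shows that the standard normal density $\varphi_d$ satisfies
$$
\varphi_d(h)=\int q_f(h)\,Q(df).
$$

For a measurable set $D$, put $q_D=\int_Dq_f\,Q(df)$. Then
$$
0\le q_D\le\varphi_d,\qquad 0\le\hat q_D(\omega)\le e^{-\|\omega\|^2/2}.
$$
Hardy's theorem gives $q_D=Q(D)\varphi_d$. Since $D$ is arbitrary, $\hat q_f(\omega)=e^{-\|\omega\|^2/2}$ for $Q$-almost every $f$. This holds first for all rational $\omega$, and then for all $\omega$ by continuity.

By Cramér's theorem, $\xi$ is normal, and its covariance is half the identity. Thus $\Lambda$-almost every $f$ with $f(0)>0$ has the form
$$
f(x)=a(f)\exp\{-\|x-x_0(f)\|^2\},\qquad a(f)=\pi^{-d/2}\|f\|_1.
$$

*Step 5: the marginal.* Let $\rho$ be the image of $\{f(0)/\|f\|_1\}\Lambda(df)$ under $f\mapsto a(f)$. For a Borel set $D\subset(0,\infty)$, apply (A.6) to $\Phi(f)=f(0)^2\,1\{f(0)\in D\}$. Together with (A.4), this gives
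$$
\beta(D)=\iint1(ae^{-\|y\|^2}\in D)\,a^2\rho(da)\,e^{-2\|y\|^2}\,dy.
$$
The right side integrates against a product probability measure in $(a,y)$. Under this measure, $\|y\|^2$ is distributed as $\chi_d^2/4$. This proves the theorem. ∎

**Proof of Theorem 4.** Theorem 1 shows that (a) implies (b) and (c). Clearly (b) implies (d).

If (c) holds, the $n$th convolution root of the field is stationary, with marginal $\mu^{*1/n}$ and correlation $M_\infty$. So (c) also implies (d).

Assume (d). Let $m$, $v$ and $\Psi$ be the mean, variance and Laplace exponent of $\mu$. Since $\mu$ is supported on $[0,\infty)$, we have $v=\int a^2\,\Pi(da)$. The fields realizing $(\mu^{*t_n},C_n)$ are nonnegative and satisfy
$$
\frac{E\{X_n(0)X_n(h)\}}{EX_n(0)^2}=\frac{vC_n(h)+t_nm^2}{v+t_nm^2}\longrightarrow M_\infty(h).
$$
The square-biased distribution of $X_n(0)$ has Laplace transform
$$
\frac{t_n\Psi'(s)^2-\Psi''(s)}{v+t_nm^2}\,e^{-t_n\Psi(s)}\longrightarrow-\frac{\Psi''(s)}v.
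$$
The limit is the Laplace transform of $\beta(da)=a^2\Pi(da)/v$, which is a probability distribution on $(0,\infty)$. Theorem 3 therefore applies.

The variable $\chi_d^2/4$ has density $2^{d/2}u^{d/2-1}e^{-2u}/\Gamma(d/2)$. Dividing $\beta$ by the square of its argument shows that $\Pi$ is the image of $\Pi_0(da)\,u^{d/2-1}du/\Gamma(d/2)$ under $(a,u)\mapsto ae^{-u}$, where
$$
\Pi_0(da)=2^{d/2}v\,a^{-2}\operatorname{pr}(A\in da).
$$
This measure has a finite second moment, so (a) holds.

Finally, suppose that no constants $t_0,\nu_0$ as in the last assertion exist. Then there are realizable pairs $(\mu^{*t_n},M_{\nu_n})$ with $t_n\to0$ and $\nu_n\to\infty$. After the spatial coordinates are rescaled, their correlations converge to $M_\infty$. Hence (d) holds. ∎

**Proof of Proposition 2.** Up to scale and a constant factor, the gamma family has $k(x)=e^{-x}$. This function has the form (3) with $\gamma=1$ and $\Pi_0(da)=e^{-a}da$. For $\gamma>1$ and $\Pi_0\ne0$, the right side of (3) tends to infinity as $x\to0$, whereas $k$ is bounded. Hence no order larger than one is possible.

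For the inverse Gaussian family, $k(x)=x^{-1/2}e^{-x}$. With $\mathcal D=-x\,d/dx$,
$$
\mathcal D^2k=(\tfrac14+x^2)k,\qquad \mathcal D^3k=\{(\tfrac14+x^2)(\tfrac12+x)-2x^2\}k.
$$
Since $\mathcal D^2k\ge0$, Taylor's formula in $\log x$ gives (3) with $\gamma=2$ and $\Pi_0(da)=(\mathcal D^2k)(a)\,da/a$. Order three would require $\mathcal D^3k\ge0$, and this fails at $x=1$. ∎
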